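\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\Nm}{N_{\rm mov}}
\begin{document}
\begin{center}
{\Large\bf Moving Poles, Shape Invariance and the Reach of\\[1mm] Quantum Hamilton-Jacobi Quantization}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
The quantum Hamilton-Jacobi method obtains a spectrum from a finite sum of residues, and it is known to succeed for the conventional shape invariant superpotentials. We extend this result to every additive shape invariant superpotential that is rational in its parameter and in the coordinate or its exponential, with arbitrary dependence on $\hbar$. We then prove a converse. Its basis is an inequality that bounds the growth of any meromorphic potential by the number of moving poles at eleven energies. It follows that the pole structure assumed in the method characterizes the conventional superpotentials. It also follows that, for potentials nonsingular on the line, the method fails for multiplicative shape invariance, and fails for cyclic shape invariance of every period except in the case of the harmonic oscillator.

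\section*{Introduction}
Leacock and Padgett \cite{LP} proposed to quantize a one-dimensional system by integrating the logarithmic derivative of its wave function around the nodes, and then moving the contour onto the singularities of the potential. This quantum Hamilton-Jacobi (QHJ) method has since been applied to many solvable potentials \cite{BKP,KPR}. Most of them are shape invariant in the sense of supersymmetric quantum mechanics (SUSYQM) \cite{IH,Gend,CKS}.

Building on Ref.~\cite{CBG}, Dasgupta and Gangopadhyaya \cite{DG} showed that additive shape invariance and unbroken supersymmetry suffice for QHJ to solve all conventional potentials, those whose superpotentials do not depend explicitly on $\hbar$. They asked whether shape invariance also accounts for the $\hbar$-dependent rational extensions \cite{Quesne,OS}, which had been treated one family at a time \cite{Ranjani12,Ranjani19}. They also asked whether QHJ solves potentials with multiplicative \cite{Shabat,Spir,Barclay} or cyclic \cite{VS,SRK} shape invariance. One may further ask whether their sufficient condition is necessary.

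All three questions concern the moving poles, the complex zeros of the wave function. Their number is finite in the known solvable cases \cite{RSK}. Within particular families of potentials its finiteness is equivalent to quasi-exact solvability \cite{GRK}, and examples with infinitely many moving poles appear in Ref.~\cite{NS}. In complex oscillation theory it is known that, for certain entire potentials, solutions with few zeros do not survive a perturbation of the potential \cite{BLL,Alotaibi}. We know of no earlier result that covers meromorphic potentials of arbitrary growth, which is what the questions above require.

In this paper we prove four results.
\begin{enumerate}
\item For rational additive shape invariant superpotentials, the additional poles of the extended problem cancel in the QHJ condition. The spectrum follows in closed form from the behavior of the superpotential at infinity and the number of its parameter-independent poles.
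\item The growth of a meromorphic potential is bounded by its moving poles at any eleven energies. If these poles are finite in number, the potential is rational in $x$ or in an exponential of $x$.
\item If the lowest eleven levels have finitely many moving poles, and the first excited level has the pole structure used in Ref.~\cite{DG}, then the superpotential is conventional. Shape invariance is not assumed here.
\item Among potentials nonsingular on the line, QHJ solves no multiplicative shape invariant potential, and no cyclic one other than the harmonic oscillator.
\end{enumerate}
We first recall QHJ and SUSYQM and state precisely what the method assumes. The next four sections prove these results in order. The spectra are collected in Table~\ref{tab}.

\section*{Background on QHJ and SUSYQM}
\subsection*{Quantum Hamilton-Jacobi Quantization}
We set $\hbar=2m=1$. If $-\psi''+V\psi=E\psi$, the quantum momentum function $p=-\psi'/\psi$ satisfies
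\begin{equation}
p'=p^2-V+E. \label{qhj}
\end{equation}
Throughout, potentials and superpotentials are meromorphic in the complex $x$-plane. A pole of $p$ at which $V$ is holomorphic is a \emph{moving pole}; it is simple, with residue $-1$. At a pole $x_0$ of $V$, every meromorphic solution $p$ has a pole. If $p$ has a pole of order $m\ge2$, then $V$ has one of order $2m$. If $p\sim-\gamma/(x-x_0)$, the coefficient of $(x-x_0)^{-2}$ in $V$ is $\gamma(\gamma-1)$.

For solutions $p_j$ at distinct energies $E_j$, define the divided differences
\[
p_{ij}=\frac{p_i-p_j}{E_i-E_j},\qquad p_{ijk}=\frac{p_{ij}-p_{jk}}{E_i-E_k}.
\]
By Eq.~(\ref{qhj}), $p_{ij}'=(p_i+p_j)p_{ij}+1$ and $p_{ijk}'=(p_i+p_k)p_{ijk}+p_{ij}p_{jk}$. Hence neither function vanishes identically. Writing $\ell_{ij}$ and $\ell_{ijk}$ for their logarithmic derivatives, we have
\begin{equation}
p_{ij}=\frac{1}{\ell_{ij}-p_i-p_j},\qquad p_{ijk}=\frac{p_{ij}\,p_{jk}}{\ell_{ijk}-p_i-p_k}. \label{dd}
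\end{equation}
At a pole of $V$, the residue of $p$ takes at most two values, independent of $E$. For simple poles of $p$ this holds because $\gamma(\gamma-1)$ is prescribed. For higher poles the leading coefficient is prescribed up to sign, and by Eq.~(\ref{dd}) two solutions with the same sign have a difference that vanishes at the pole.

Residues are summed on a surface $\Sigma$. This is either the plane, with coordinate $z=x$, or the cylinder $\mathbb C/(2\pi i/\lambda)\mathbb Z$, with coordinate $z=e^{\lambda x}$.\footnote{This covers the usual changes of variable. If $V$ and $(dy/dx)^2$ are single-valued functions of $y$, two generic points with the same $y$ are related by a symmetry $x\to\pm x+c$ of $V$, and a reflection only halves the number of poles. We do not consider doubly periodic potentials.} The \emph{ends} of $\Sigma$ are $z=\infty$ for the plane and $z=0,\infty$ for the cylinder. We call a level $E_n$ \emph{finite} on $\Sigma$ if $V$ and its momentum function $p_n$ are meromorphic on $\Sigma$, and $p_n$ has finitely many moving poles there. This is the minimum that QHJ needs, since it equates the number of moving poles to a finite sum of residues. The definition imposes nothing at the ends and allows $V$ to have infinitely many poles.

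\subsection*{Supersymmetry and Shape Invariance}
Let $W$ be real and nonsingular on an interval $I$ whose finite endpoints, if any, are poles of $W$. Put $A^\pm=\mp\,d/dx+W$, $H=A^+A^-$ and $V=W^2-W'$. Supersymmetry is unbroken when $\psi_0=\exp(-\int W)$ is the ground state, so that $E_0=0$ and $p_0=W$. The eigenfunction $\psi_n$ has $n$ nodes in $I$.

A family $W_k=W(x,a_k)$ is shape invariant if
\begin{equation}
W_k^2+W_k'=W_{k+1}^2-W_{k+1}'+R(a_k). \label{si}
\end{equation}
It is additive if $a_{k+1}=a_k+1$, multiplicative if $a_{k+1}=qa_k$, and cyclic if $a_{k+N}=a_k$. When supersymmetry is unbroken for $a_0,\dots,a_n$, the standard ladder construction \cite{CKS} gives $R(a_k)>0$ for $k<n$ and
\begin{equation}
E_n=R(a_0)+\dots+R(a_{n-1}),\qquad \psi_n\propto A_0^+\cdots A_{n-1}^+\,e^{-\int W_n}. \label{ladder}
\end{equation}

\subsection*{Conventional Potentials and the Nodal Rule}
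Up to a complex affine change of $x$, the conventional superpotentials \cite{IH,BGM,DG} are
\[
\begin{array}{lll}
\mbox{IA: } Ax, & \mbox{IIA: } A+B/x, & \mbox{IIIA: } Ax+B/x,\\
\mbox{IB: } A+Be^{x}, & \mbox{IIB: } A+B\coth x, & \mbox{IIIB: } A\coth x+B/\sinh x.
\end{array}
\]
The calculations of Refs.~\cite{BKP,DG} use two rules besides finiteness. The first chooses the branch of $p_n$ that reduces to $W$ as $E\to0$, and the second counts the moving poles. We say that level $n$ obeys the \emph{nodal rule} on $\Sigma$ if both hold:
\begin{itemize}
\item[(N1)] At every pole of $W$, including an end at which $W$ has a pole, $p_n/W\to1$.
\item[(N2)] The other poles of $p_n$ on $\Sigma$ are the $n$ nodes; or else $p_n$ and $W$ are odd under a reflection $x\to2c-x$, with $c\in\mathbb C$, and these poles are the nodes and their mirror images.
\end{itemize}

\section*{Spectrum Generation for Extended Potentials using QHJ}
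Let $W(x,a)$ be an additive shape invariant superpotential that is a rational function of $z$ and $a$. Assume that supersymmetry is unbroken on a fixed interval $I$ for $a$ in some real interval. Since $\hbar$ is held fixed, the dependence of $W$ on $\hbar$ is unrestricted. This class contains the conventional superpotentials and their multi-indexed extensions \cite{OS}.

Call a point of the $z$-sphere a \emph{standing pole} if it is a pole of $W(\cdot,a)$ for all but finitely many $a$. Let $\nu$ be the number of standing poles, counted with their generic orders. Let $S$ consist of the standing poles and the ends.

\medskip\noindent{\bf Theorem 1.} {\it We have $\nu\ge1$, and there is a finite set $X$ with the following property. Suppose that $a,\dots,a+n$ lie outside $X$ and that supersymmetry is unbroken for these values. Then $p_n$ is rational in $z$, and
\begin{equation}
\sum_{s\in S}\Res_s\,p_n\,dx=\nu n. \label{sum}
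\end{equation}
For $n\ge1$, the energy $E_n$ is given by Table~\ref{tab}.}

\medskip
We put in $X$ the values of $a$ at which $W$ is undefined, another pole runs into a point of $S$, or the order of a standing pole drops. We also include the values at which the leading coefficients of $W(\cdot,a)$ and $W(\cdot,a+1)$ cancel at a standing pole. These are finite in number, because a nonzero rational function cannot satisfy $b(a+1)=-b(a)$ identically.

\subsection*{Cancellation of the Additional Poles}
Take a complex $a$ with $a+k\notin X$ for all $k\in\mathbb Z$, and a point $x_1\notin S$. For large $k$, $W(\cdot,a+k)$ is regular at $x_1$. Suppose that $W(\cdot,a+k+1)$ has at most a simple pole there, with integer residue $-\tilde\gamma$. By Eq.~(\ref{si}), $W(\cdot,a+k)$ also has at most a simple pole, and its residue $-\gamma$ obeys $\gamma(\gamma+1)=\tilde\gamma(\tilde\gamma-1)$. Thus $\gamma$ equals $\tilde\gamma-1$ or $-\tilde\gamma$. By descending induction, all poles outside $S$ are simple and have integer residues.

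Summing over the poles of $W(\cdot,a)$ outside $S$, put
\[
d(a)=\sum\gamma,\qquad t(a)=\sum\gamma(\gamma-1)\ge0 .
\]
By the residue theorem, $d(a)=\sum_{s\in S}\Res_sW\,dx$, which is rational in $a$. It is an integer outside a countable set, so it is a constant $d$. Eq.~(\ref{si}) gives $t(a+1)=\sum\gamma(\gamma+1)=t(a)+2d$. Hence $t(a)+2kd\ge0$ for every $k\in\mathbb Z$, which forces $d=0$:
\begin{equation}
\sum_{s\in S}\Res_s W(x,a)\,dx=0\qquad(a\notin X). \label{zero}
\end{equation}

We can now see that $\nu\ge1$. A finite endpoint of $I$ is a standing pole. If $I=\mathbb R$ and $\nu=0$, Eq.~(\ref{zero}) says that $W$ has the same limit at both ends of the cylinder, or that $W={\rm const}+O(x^{-2})$ in the plane. On the real line $W$ is then either periodic or equal to a constant plus an integrable function, and $\psi_0$ is not normalizable.

\subsection*{The Quantization Condition}
Let $q_k$ be the momentum function of $A_k^+\cdots A_{n-1}^+e^{-\int W_n}$, so that $q_n=W_n$ and $q_0=p_n$. Put $h_k=W_k+q_{k+1}$. The action of $A_k^+$ and of $A_k^-A_k^+$ gives
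\begin{equation}
q_k=q_{k+1}-\frac{h_k'}{h_k},\qquad W_k-q_k=\frac{E_n-E_k}{h_k}. \label{rec}
\end{equation}
The second relation is the continued fraction used for conventional potentials in Ref.~\cite{GB}. It shows that each $q_k$ is rational, and it determines the eigenfunction $\psi_n=\exp(-\int q_0)$.

Consider a standing pole of order $m$. If $q_{k+1}-W_{k+1}$ vanishes there, then $h_k$ has a pole of order exactly $m$, and so $q_k-W_k$ vanishes too. By induction this holds for all $k$, and $-dh_k/h_k$ has residue $m$ at this point. At an end that is not a pole, the $q_k$ are bounded by Eq.~(\ref{qhj}). By Eq.~(\ref{rec}), $h_k$ and $1/h_k$ are then both bounded, and $dh_k/h_k$ has no residue.

Each step therefore raises the total residue on $S$ by $\nu$. The starting value is zero by Eq.~(\ref{zero}), which proves Eq.~(\ref{sum}). Subtracting Eq.~(\ref{zero}), and using $p_n-W=0$ at the standing poles on $\Sigma$, we obtain
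\begin{equation}
\sum_{\rm ends}\Res\,(p_n-W)\,dx=\nu n. \label{ends}
\end{equation}
We solve this condition for $n\ge1$ in each case.

\subsubsection*{The plane: $z=x$}
If $W\sim bx^m$ with $m\ge1$, Eq.~(\ref{dd}) gives $p_n-W\sim-E_n/(2bx^m)$. Eq.~(\ref{ends}) then requires $m=1$ and $E_n=2b\nu n$.

If $W=w+c/x+\cdots$, write $p_n=\kappa+\tilde c/x+\cdots$. Eq.~(\ref{qhj}) gives $\kappa^2=w^2-E_n$ and $\kappa\tilde c=wc$, while Eq.~(\ref{ends}) gives $\tilde c=c-\nu n$. This is the second line of the table.

\subsubsection*{The cylinder: $z=e^{\lambda x}$}
Here $dx=dz/(\lambda z)$. Let $w_+,\kappa_+$ be the values of $W,p_n$ at $z=\infty$, and $w_-,\kappa_-$ their values at $z=0$. When they are finite, $\kappa_\pm^2=w_\pm^2-E_n$. Eq.~(\ref{ends}) reads
\[
(\kappa_--w_-)-(\kappa_+-w_+)=\lambda\nu n,
\]
where a bracket is omitted if that end is a pole. At most one end can therefore be a pole. If one is, we take it to be $z=0$ by changing the sign of $\lambda$, and we get $\kappa_+=w_+-\lambda\nu n$. Otherwise $\kappa_+-\kappa_-=\Delta_n\equiv w_+-w_--\lambda\nu n$ and $\kappa_+^2-\kappa_-^2=w_+^2-w_-^2$, which determine $\kappa_+$.

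The first relation in Eq.~(\ref{rec}) shows that the denominators $c-\nu n$ and $\Delta_n$ are the values at $a+n$ of the rational functions $c$ and $w_+-w_-$. These functions are nonconstant because $\nu n\ne0$. Adding their zeros to $X$ completes the proof of Theorem 1.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{||c|l|c|l||}
\hline\hline
$z$&{\bf $W$ at the ends}&{\bf Energy $E_n$}&{\bf Conventional classes}\\ \hline
$x$&$bx+\cdots$&$2b\nu n$&IA, IIIA\\ \hline
$x$&$w+c/x+\cdots$&$w^2-w^2c^2/(c-\nu n)^2$&IIA\\ \hline
$e^{\lambda x}$&a pole, and $w_+$&$w_+^2-(w_+-\lambda\nu n)^2$&IB\\ \hline
$e^{\lambda x}$&$w_-$ and $w_+$&$w_+^2-\frac14\left(\Delta_n+(w_+^2-w_-^2)/\Delta_n\right)^2$&IIB, IIIB\\ \hline\hline
\end{tabular}
\caption{Spectra of rational additive shape invariant superpotentials, with $\Delta_n=w_+-w_--\lambda\nu n$.}
\label{tab}
\end{table}

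As an example, take the extended radial oscillator of Ref.~\cite{Quesne},
\[
W=\frac{\omega x}2-\frac ax+\frac{2\omega x}{\omega x^2+2a-1}-\frac{2\omega x}{\omega x^2+2a+1}.
\]
Its standing poles are $0$ and $\infty$, and the residues at its other four poles cancel. Hence $\nu=2$ and $E_n=2n\omega$.

\section*{Moving Poles and the Growth of the Potential}
We now drop all assumptions of shape invariance and rationality. We use the standard functions of Nevanlinna theory \cite{Hayman}: $m(r,f)$ is the mean of $\log^+|f|$ on $|x|=r$, $N(r,f)$ is the integrated counting function of the poles, and $T=m+N$. We need three facts about a meromorphic $f\not\equiv0$:
\begin{itemize}
\item $T(r,1/f)=T(r,f)+O(1)$.
\item $m(r,f'/f)=O(\log r+\log^+T(r,f))$ outside a set of $r$ of finite measure.
\item $f$ is rational if and only if $T(r,f)=O(\log r)$.
\end{itemize}

\noindent{\bf Theorem 2.} {\it Let $V$ be meromorphic in $\mathbb C$, and let $p_1,\dots,p_{11}$ be meromorphic solutions of Eq.~(\ref{qhj}) at distinct complex energies $E_1,\dots,E_{11}$. Let $\Nm(r)$ be the sum of the integrated counting functions of their moving poles. Then, as $r\to\infty$ outside a set of finite measure,}
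\begin{equation}
T(r,V)\le8\,\Nm(r)+O\big(\log r+\log^+\Nm(r)\big). \label{main}
\end{equation}

We may assume that $V$ is not constant. The proof constructs a nonzero function that is small wherever $V$ is large, and whose only poles are moving poles. That function is a determinant of monomials whose rows cluster near two curves. This device is borrowed from the determinant method of Bombieri and Pila \cite{BP}.

\subsection*{A Nonvanishing Determinant}
Give $p$ weight one and $E$ weight two, and let
\[
M(p,E)=\big(1,\;p,\;p^2,\;E,\;p^3,\;pE,\;p^4,\;p^2E\big).
\]
The weights of these monomials add up to $19$. We claim that eight of the eleven rows $M(p_j,E_j)$ are linearly independent over the field $\mathcal M$ of meromorphic functions.

If not, some nonzero combination $\Phi\in\mathcal M[p,E]$ of these monomials vanishes at all eleven points $(p_j,E_j)$. Define the derivation
\[
\nabla=\partial_x+(p^2+E-V)\,\partial_p .
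\]
It raises the weight by at most one. By Eq.~(\ref{qhj}), if a polynomial $G$ vanishes at $(p_j,E_j)$, then so does $\nabla G$. Let $G$ be an irreducible factor of $\Phi$, of weight $w\ge1$. We show that $G$ vanishes at no more than $w(w+1)/2$ of the points.

Suppose first that $G$ does not divide $\nabla G$. Substitute $E=c+t^2$, where $c$ differs from every $E_j$. Then $G$ and $\nabla G$ define curves in the $(p,t)$-plane, of degrees at most $w$ and $w+1$, with no common component. Each of our points on $G$ gives two intersections, so the bound follows from B\'ezout's theorem.

Suppose next that $G$ divides $\nabla G$, so that $\nabla G=(\sigma p+\tau)G$ with $\sigma,\tau\in\mathcal M$. The part $G_w$ of top weight satisfies $(p^2+E)\,\partial_pG_w=\sigma p\,G_w$. It is therefore a multiple of $E^i(p^2+E)^k$, with $\sigma=2k$, and $w$ is even. If $w=4$, then $G$ is a multiple of $\Phi$ and contains $E^2$, which $\Phi$ does not. So $w=2$, and there are two cases.
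\begin{itemize}
\item $G=p^2+E+\alpha p+\beta$. The coefficients of $E$ and $p^2$ in $\nabla G=(2p+\tau)G$ give $\alpha=\tau$ and $\alpha=-\tau$, so both vanish. The other coefficients give $\beta=-V$ and $\beta'=0$. Then $V$ is constant, which we excluded.
\item $G=E+\alpha p+\beta$. The equation $\nabla G=\tau G$ gives $\alpha=\tau=0$ and $\beta'=0$. Then $G$ vanishes at one of the points at most.
\end{itemize}
The weights of the factors of $\Phi$ add up to at most $4$. So $\Phi$ vanishes at no more than $10$ of the points, a contradiction. After renumbering, we have
\[
D(x)=\det\big[M(p_j(x),E_j)\big]_{j=1}^{8}\not\equiv0 .
\]
Until the end of the proof, indices run from $1$ to $8$.

\subsection*{An Estimate for Clustered Rows}
\noindent{\bf Lemma 1.} {\it Let $0<|\delta|\le1$ and $P_j=\delta p_j$. Suppose that the indices split into two groups, one possibly empty, and that one of the following holds with bounded coefficients $\alpha_i$ that depend only on the group.
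\begin{itemize}
\item[(A)] In each group, $P_j=\alpha_0+\delta^2E_j\alpha_2+O(\delta^4)$.
\item[(B)] In the first group, $P_j=\alpha_0+\delta^2E_j\alpha_2+\delta^3\zeta_j$ with $\zeta_j$ bounded. In the second group, $P_j=\alpha_0+\delta^2E_j\alpha_2+\delta^4E_j^2\alpha_4+O(\delta^5)$.
\end{itemize}
Then $D=O(\delta)$.}

\medskip
To prove this, scale the columns to get $D=\delta^{-19}\det[M(P_j,\delta^2E_j)]$, and expand each row about $(\alpha_0,0)$. In case (A) a row has the form
\[
{\bf e}_0+\delta^2E_j{\bf e}_2+O(\delta^4),
\]
with bounded vectors ${\bf e}_i$ that depend only on the group. Expand the determinant by multilinearity. A nonzero term uses each of these four vectors at most once, so its order in $\delta$ is at least $0+0+2+2+4+4+4+4=20$.

In case (B) the rows of the two groups have the forms
\[
{\bf e}_0+\delta^2E_j{\bf e}_2+\delta^3\zeta_j{\bf e}_3+\delta^4E_j^2{\bf e}_4+O(\delta^5),\qquad
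\tilde{\bf e}_0+\delta^2E_j\tilde{\bf e}_2+\delta^4E_j^2\tilde{\bf e}_4+O(\delta^5).
\]
A nonzero term now has order at least $0+0+2+2+3+4+4+5=20$. This proves the lemma.

\subsection*{Points where the Momentum Is Large}
Put
\[
\Lambda=\max(1,|p_1|,\dots,|p_8|),\qquad L=1+\sum|\ell_{ij}|+\sum|\ell_{ijk}| .
\]
Constants below depend only on the energies. Consider a point where these quantities are finite and $\Lambda\ge C_0L$, with $C_0$ large. Say $\Lambda=|p_1|$. By Eq.~(\ref{dd}),
\[
(p_1-p_j)(p_1+p_j)=\ell_{1j}(p_1-p_j)-(E_1-E_j)=O(L\Lambda).
\]
One factor on the left has modulus at least $\Lambda$, so $p_j=\pm p_1+O(L)$. Group the indices by this sign.

Within a group, the denominators in Eq.~(\ref{dd}) have modulus at least $\Lambda$ if $C_0$ is large enough. Hence $|p_{ij}|\le\Lambda^{-1}$ and $|p_{ijk}|\le\Lambda^{-3}$. Newton's interpolation formula
\[
p_k=p_i+(E_k-E_i)\,p_{ij}+(E_k-E_i)(E_k-E_j)\,p_{ijk}
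\]
now gives case (A) of Lemma 1 with $\delta=1/\Lambda$. (For a group of at most two members the last term is not needed.) Thus
\begin{equation}
|D|\le C/\Lambda\qquad\mbox{whenever }\Lambda\ge C_0L. \label{good}
\end{equation}
When $\Lambda<C_0L$ we use the trivial bound $|D|\le C\Lambda^{19}$. In both cases
\begin{equation}
\Lambda\,|D|\le CL^{20}. \label{point}
\end{equation}

\subsection*{Poles of the Potential}
Let $V$ have a pole, which we place at $x=0$, and let $m$ be the largest order of the poles of the $p_j$ there. We show that $D$ vanishes to order at least $m$.

If $m\ge2$, then $\Lambda$ is comparable to $|x|^{-m}$ while $L=O(1/|x|)$. The claim follows from Eq.~(\ref{good}).

If $m=1$, write $xp_j=\sum c_nx^n$ and $x^2V=\sum v_nx^n$. Eq.~(\ref{qhj}) gives $c_0^2+c_0=v_0$ and, for $n\ge1$,
\[
(n-1-2c_0)\,c_n=\sum_{i=1}^{n-1}c_ic_{n-i}-v_n+E_j\,\delta_{n2}.
\]
Group the indices by the value of $c_0$. There are at most two values, and they add up to $-1$. Since $c_0\ne0$, the coefficient $c_1$ is constant on each group. There are three possibilities for a group.
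\begin{itemize}
\item If $c_0=\frac12$, the equation for $n=2$ fixes $E_j$. The group has one member and trivially has the form (A), with $\delta=x$.
\item If $c_0\ne\frac12,1$, then $c_2$ and $c_3$ are affine functions of $E_j$, and the group has the form (A).
\item If $c_0=1$, then $c_2$ is affine in $E_j$, but $c_3$ is undetermined. The other group has $c_0=-2$, so its $c_2$ and $c_3$ are affine and its $c_4$ is quadratic in $E_j$. This is case (B).
\end{itemize}
In every case Lemma 1 gives $D=O(x)$.

\subsection*{Derivation of the Inequality}
Let $T(r)=\sum_{j\le8}T(r,p_j)$, and let $S(r)$ denote any term that is $O(\log r+\log^+T(r))$ outside a set of finite measure. The mean of $\log L$ on $|x|=r$ is $S(r)$. Hence Eq.~(\ref{point}) gives
\[
m(r,D)=S(r),\qquad m(r,p_j)\le m(r,1/D)+S(r).
\]
The poles of $D$ lie among the moving poles, and each row has degree $4$ in $p_j$. So $N(r,D)\le4\Nm(r)$, and
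\begin{equation}
T(r,1/D)\le4\Nm(r)+S(r). \label{TD}
\end{equation}
By the preceding subsection,
\[
N(r,p_j)\le N(r,1/D)+\Nm(r),\qquad N(r,V)\le2N(r,1/D).
\]
It follows that $T(r)\le40\Nm(r)+S(r)$, and therefore $S(r)=O(\log r+\log^+\Nm(r))$. Finally, $V=p_1^2-p_1(p_1'/p_1)+E_1$ gives $m(r,V)\le2m(r,p_1)+S(r)$. Thus $T(r,V)\le2T(r,1/D)+S(r)$, and Eq.~(\ref{TD}) proves Theorem 2.

The number eleven cannot be lowered to four. The potential $(\alpha^2-\frac14)/\sin^2x+(\beta^2-\frac14)/\cos^2x$ has the solutions $(\sin x)^{1/2\pm\alpha}(\cos x)^{1/2\pm\beta}$ at the energies $(1\pm\alpha\pm\beta)^2$. For generic $\alpha$ and $\beta$ these energies are distinct and there are no moving poles.

\subsection*{Rationality}
\noindent{\bf Corollary.} {\it If eleven levels are finite on $\Sigma$, then $V$ is a rational function of $z$, and so is the momentum function of every level that is finite on $\Sigma$.}

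\medskip
Let $\rho(r)=\log r$ for the plane and $\rho(r)=r$ for the cylinder. Then $\Nm=O(\rho)$, so $T(r,V)=O(\rho)$ by Theorem 2. The exceptional set can be removed because $T$ is increasing.

For a finite level, Eq.~(\ref{qhj}) gives $|p|\le|p'/p|+|V-E|^{1/2}$ and $N(r,p)\le N(r,V)+O(\rho)$. Hence $T(r,p)=O(\rho)$ as well. In the plane this means that $V$ and $p$ are rational. On the cylinder, a function with an essential singularity at an end takes some value at infinitely many points of $\Sigma$, by Picard's theorem. Then $T(r)/r\to\infty$ for that function. So neither $V$ nor $p$ has such a singularity, and both are rational in $z$.

\section*{Necessity of Shape Invariance}
\noindent{\bf Theorem 3.} {\it Let $W$ be any meromorphic superpotential with unbroken supersymmetry and at least eleven bound states. The following are equivalent.
\begin{itemize}
\item[(i)] On some $\Sigma$, the levels $0,\dots,10$ are finite and level $1$ obeys the nodal rule.
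\item[(ii)] $W$ is a conventional shape invariant superpotential.
\item[(iii)] On some $\Sigma$, every level is finite and obeys the nodal rule.
\end{itemize}}

Clearly (iii) implies (i). For (ii)$\Rightarrow$(iii) we use the known eigenfunctions \cite{CKS}. After a complex shift of $x$, they have the form $\psi_n/\psi_0=e^{\alpha_nx}Q_n(y)$. Here $Q_n$ is a polynomial of degree $n$, and $y$ is one of $x$, $e^{\lambda x}$, $x^2$, $\cosh\lambda x$, with $\alpha_n=0$ in the last two cases. Since $y$ is injective on $I$, the nodes account for all zeros of $Q_n$. So $W-p_n=\alpha_n+Q_n'(y)y'/Q_n(y)$ is bounded at the ends and has just the poles listed in (N2). This gives (iii).

Now assume (i). By the Corollary, $W$ and $p_1$ are rational in $z$. Put $\xi=\psi_1/\psi_0$ and $u=\xi'/\xi=W-p_1$. Eq.~(\ref{dd}) reads
\[
u=\frac{E_1}{W+p_1-u'/u}.
\]
At a simple pole of $W$ on $\Sigma$, (N1) makes $u$ regular. At a higher pole, or at an end that is a pole, (N1) and this formula give $u\to0$. At any other end $V$ is bounded, and hence so are $p_1$ and $u$.

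Thus $u$ is bounded at the ends. By (N2), its only poles are the node $x_1$ and possibly one mirror image, each with residue $1$. If the mirror image is a different point of $\Sigma$, we shift $x$ so that $u$ is odd. Liouville's theorem now determines $u$, up to an additive constant $\alpha$ that vanishes in the odd case. The Schr\"odinger equation for $\xi\psi_0$ gives the two-level formula of Ref.~\cite{DZ},
\[
W=\frac{\xi''+E_1\xi}{2\xi'} .
\]
There are four cases.
\begin{itemize}
\item {\bf Plane, one pole.} Here $\xi=e^{\alpha x}(x-x_1)$, and $W$ is a ratio of two polynomials of degree at most one in $x$. It is in class IA if $\alpha=0$ and in class IIA otherwise.
\item {\bf Cylinder, one pole.} Here $\xi=e^{\alpha x}(z-z_1)$, and $W$ is a ratio of two polynomials of degree at most one in $z$. It is in class IB if its pole is at an end and in class IIB otherwise.
\item {\bf Plane, two poles.} Here $\xi=x^2-x_1^2$, and $W=Ax+B/x$ is in class IIIA.
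\item {\bf Cylinder, two poles.} Here $\xi=\cosh\lambda x-\cosh\lambda x_1$, and $W=A\coth\lambda x+B/\sinh\lambda x$ is in class IIIB.
\end{itemize}
A constant $W$ has no bound state, so this proves (ii).

\section*{Multiplicative and Cyclic Shape Invariance}
In this section $I=\mathbb R$, and supersymmetry is unbroken for every $a_k$. The standard examples are the self-similar potentials \cite{Shabat,Spir} and the nonsingular periodic dressing chains \cite{VS}.

\medskip\noindent{\bf Theorem 4.} {\it Fix any $\Sigma$.
\begin{itemize}
\item[(a)] Let $a_k=q^ka_0$ with $0<q<1$ and $a_0\ne0$, and let $R(a)$ be analytic and nonconstant near $a=0$. Then only finitely many levels are finite. If $R(0)=0$, at most ten are.
\item[(b)] Let the family be cyclic, of any period $N$. Then at most ten levels are finite, unless $W$ is the harmonic oscillator superpotential $\omega(x-x_0)/2$.
\end{itemize}}

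\subsection*{Spectra with at Most Linear Growth}
\noindent{\bf Lemma 2.} {\it Suppose that $I=\mathbb R$, that there are infinitely many levels with $E_n=O(n)$, and that eleven of them are finite. Then $V$ is rational in $x$, with $V=\omega^2x^2/4+O(x)$ and $E_n/n\to\omega>0$. The energies of the finite levels lie in finitely many classes modulo $\omega$.}

\medskip
By the Corollary, $V$ is rational in $z$. We use two standard consequences of Sturm comparison. First, comparison with oscillators shows that $V/x^2\to\omega^2/4$ implies $E_n/n\to\omega$, including the case $\omega=\infty$. Second, suppose that at each of $\pm\infty$ the potential tends either to $+\infty$ or exponentially fast to a constant, with at least one limit finite. Then there are only finitely many bound states.

Suppose that $z=e^{\lambda x}$. If $\lambda$ is imaginary, $V$ is periodic and has no bound states. Otherwise, at each of $\pm\infty$, $V$ either converges exponentially or grows exponentially. It cannot tend to $-\infty$, since $H\ge0$. Then there are finitely many levels, or $E_n/n\to\infty$. Both are excluded, so $z=x$.

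If $V$ is bounded at infinity, a rational $p_n$ has the same finite limit at $+\infty$ and $-\infty$. Normalizability forces this limit to be zero. Then $E_n=V(\infty)$, which cannot hold for eleven levels. So $V\sim cx^d$ with $d\ge1$. Since $H\ge0$, $d$ is even and $c>0$, and since $E_n=O(n)$, $d=2$.

For a finite level, Eq.~(\ref{qhj}) and normalizability give
\[
p_n=\frac{\omega x}{2}+b+\frac{c_*-E_n/\omega}{x}+\cdots,
\]
with $b$ and $c_*$ independent of $n$. The coefficient of $1/x$ is the sum of all residues of $p_n$ in the plane. Each moving pole contributes $-1$, and each of the finitely many poles of $V$ contributes one of two fixed values. This proves the lemma.

\subsection*{Multiplicative Shape Invariance}
By Eq.~(\ref{ladder}),
\[
E_n=nR(0)+C+\epsilon_n,\qquad \epsilon_n=-\sum_{k\ge n}\big(R(a_k)-R(0)\big).
\]
Here $\epsilon_n\to0$. Also $\epsilon_n\ne0$ for large $n$, because the terms of the sum are eventually nonzero and of one sign.

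If eleven levels are finite, Lemma 2 gives $R(0)=\omega>0$. This settles the case $R(0)=0$. In general, Lemma 2 places the numbers $C+\epsilon_n$ of the finite levels in a closed discrete set, which is possible for only finitely many $n$. This proves (a).

\subsection*{Cyclic Shape Invariance}
Suppose that eleven levels are finite, and put $\Omega=\sum_{k<N}R(a_k)$. Since $E_{n+N}=E_n+\Omega$, Lemma 2 shows that $V$ is rational in $x$, with $\omega=\Omega/N$. Rational chains of odd period are classified in Refs.~\cite{Veselov,GGM}, where integrality of the residues also plays a central role. We give a direct argument that applies to all periods.

\subsubsection*{The superpotentials are rational}
Write $\partial=d/dx$ and $B=A_{N-1}^-\cdots A_0^-=\sum_jb_j\partial^j$. Then $b_N=1$ and $b_{N-1}=F\equiv\sum_{k<N}W_k$. Eq.~(\ref{si}) gives $HB=B(H-\Omega)$, that is,
\[
2b_{j-1}'=\Omega b_j-b_j''-\sum_{i>j}\binom ij\,b_i\,V^{(i-j)} .
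\]
In particular $F=\Omega(x-x_0)/2$, with $x_0$ real. A meromorphic function with a rational derivative is rational, so every $b_j$ is rational. On solutions of $H\psi=E\psi$ we can therefore write $B\psi=\alpha\psi'+\beta\psi$, where $\alpha$ and $\beta$ are rational in $x$ and polynomial in $E$.

The kernel of $B$ is spanned by $\psi_0,\dots,\psi_{N-1}$, so it does not contain a second solution at $E=0$. Hence $\alpha$ and $\beta$ do not both vanish identically at $E=0$, and $B\psi_0=0$ shows that $W_0=\beta/\alpha$ is rational. The next potential in the chain is then rational, and repeating the argument shows that every $W_k$ is rational.

\subsubsection*{The residues are integers or half-integers}
The function $B\psi$ solves the Schr\"odinger equation at energy $E-\Omega$. With $\tilde\beta=\beta+\alpha'/2$, this says that
\begin{equation}
\tilde\beta'=\tfrac12\Omega\alpha,\qquad -\tfrac12\alpha'''+2V\alpha'+V'\alpha=(2E-\Omega)\alpha'+\Omega\tilde\beta. \label{alpha}
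\end{equation}
When $\partial^j$ is reduced by $\partial^2=V-E$, the coefficient of $\partial$ has leading term $(-E)^i$ for $j=2i+1$, and degree at most $i-2$ in $E$ for $j=2i$. So the leading coefficient of $\alpha$ in $E$ is $\pm1$ for odd $N$ and $\pm F$ for even $N$.

Let $x_1$ be a pole of $W_0$. It is not real, so $F(x_1)\ne0$. For generic $E$, then, $\alpha$ has order $\mu\le0$ at $x_1$, and the right side of the second equation in (\ref{alpha}) has order at least $\mu-1$.

If $V$ had a pole of order $d\ge3$, the left side would have order $\mu-d-1$, with leading coefficient proportional to $2\mu-d\ne0$. This is impossible, so $W_0\sim-\gamma/(x-x_1)$. The coefficient of $(x-x_1)^{\mu-3}$ now gives
\[
(\mu-1)\big[4\gamma(\gamma-1)-\mu(\mu-2)\big]=0 .
\]
Hence $(2\gamma-1)^2=(\mu-1)^2$, and $2\gamma$ is an integer. The same holds for every $W_k$. The poles occur in complex conjugate pairs, so the sum $c_k$ of the residues of $W_k$ is an integer.

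\subsubsection*{Only the oscillator remains}
Normalizability gives $W_k\sim+\omega x/2$ at infinity, and by Eq.~(\ref{si}) the constant terms of all the $W_k$ agree. After a real shift of $x$,
\[
W_k=\frac{\omega x}2+w_k,\qquad w_k=\frac{c_k}{x}+\cdots,\qquad \sum_{k<N}w_k=0,
\]
where the last equality holds because $F$ is linear. The constant term of Eq.~(\ref{si}) gives $R(a_k)=\omega(1+c_k-c_{k+1})$. These $N$ numbers are positive integer multiples of $\omega$, and they add up to $N\omega$. So each equals $\omega$, and Eq.~(\ref{si}) becomes
\[
\omega x\,(w_k-w_{k+1})=w_{k+1}^2-w_k^2-w_k'-w_{k+1}' .
\]
Suppose that some $w_k$ is nonzero, and let $x^{-j}$ be the leading power that occurs in any of them. The right side is $O(x^{-j-1})$, so all the $w_k$ have the same coefficient of $x^{-j}$. These coefficients add up to zero, so they vanish, a contradiction. Hence $W_k=\omega x/2$, which proves (b).

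\section*{Conclusion}
Ref.~\cite{DG} showed that conventional shape invariance is sufficient for QHJ quantization. We have shown that it is also necessary for the pole structure used there, among all meromorphic superpotentials with at least eleven bound states. When additional moving poles are allowed, the method extends to all rational additive shape invariant families, apart from finitely many parameter values along the ladder. It does not extend to nonsingular multiplicative or cyclic families other than the oscillator. Their spectra are still given by the ladder operators, but all except finitely many of their levels lack the finite set of moving poles that the residue calculation needs.

Several questions remain. The least number of energies for which an inequality like Eq.~(\ref{main}) holds lies between five and eleven, and we have not determined it. Theorem 3 uses the branch rule (N1), and we do not know whether the count (N2) at sufficiently many levels would be enough. Theorem 4 does not cover potentials with a real singularity, such as the cyclic potential of period two, and none of our results covers potentials with branch points in the $x$-plane.

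\begin{thebibliography}{99}
\bibitem{LP} R.~A. Leacock and M.~J. Padgett, Hamilton-Jacobi theory and the quantum action variable, Phys. Rev. Lett. {\bf 50} (1983) 3.
\bibitem{BKP} R.~S. Bhalla, A.~K. Kapoor and P.~K. Panigrahi, Quantum Hamilton-Jacobi formalism and the bound state spectra, arXiv:quant-ph/9512018.
\bibitem{KPR} A.~K. Kapoor, P.~K. Panigrahi and S. Sree Ranjani, {\it Quantum Hamilton-Jacobi Formalism}, Springer, 2022.
\bibitem{IH} L. Infeld and T.~E. Hull, The factorization method, Rev. Mod. Phys. {\bf 23} (1951) 21.
\bibitem{Gend} L.~E. Gendenshtein, Derivation of exact spectra of the Schr\"odinger equation by means of supersymmetry, JETP Lett. {\bf 38} (1983) 356.
\bibitem{CKS} F. Cooper, A. Khare and U. Sukhatme, {\it Supersymmetry in Quantum Mechanics}, World Scientific, 2001.
\bibitem{CBG} C. Cherqui, Y. Binder and A. Gangopadhyaya, Shape invariance and the exactness of the quantum Hamilton-Jacobi formalism, Phys. Lett. A {\bf 372} (2008) 1406.
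\bibitem{DG} R. Dasgupta and A. Gangopadhyaya, Quantum Hamilton-Jacobi quantization and shape invariance, arXiv preprint (December 2022).
\bibitem{Quesne} C. Quesne, Exceptional orthogonal polynomials, exactly solvable potentials and supersymmetry, J. Phys. A {\bf 41} (2008) 392001.
\bibitem{OS} S. Odake and R. Sasaki, Exactly solvable quantum mechanics and infinite families of multi-indexed orthogonal polynomials, arXiv:1105.0508.
\bibitem{Ranjani12} S. Sree Ranjani, P.~K. Panigrahi, A. Khare, A.~K. Kapoor and A. Gangopadhyaya, Exceptional orthogonal polynomials, QHJ formalism and SWKB quantization condition, J. Phys. A {\bf 45} (2012) 055210.
\bibitem{Ranjani19} S. Sree Ranjani, QHJ route to multi-indexed exceptional Laguerre polynomials and corresponding rational potentials, arXiv:1705.07682.
\bibitem{Shabat} A. Shabat, The infinite-dimensional dressing dynamical system, Inverse Problems {\bf 8} (1992) 303.
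\bibitem{Spir} V. Spiridonov, Exactly solvable potentials and quantum algebras, Phys. Rev. Lett. {\bf 69} (1992) 398.
\bibitem{Barclay} D. Barclay, R. Dutt, A. Gangopadhyaya, A. Khare, A. Pagnamenta and U. Sukhatme, New exactly solvable Hamiltonians: shape invariance and self-similarity, Phys. Rev. A {\bf 48} (1993) 2786.
\bibitem{VS} A.~P. Veselov and A.~B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. {\bf 27} (1993) 81.
\bibitem{SRK} U.~P. Sukhatme, C. Rasinariu and A. Khare, Cyclic shape invariant potentials, Phys. Lett. A {\bf 234} (1997) 401.
\bibitem{RSK} S. Sree Ranjani, R. Sandhya and A.~K. Kapoor, Shape invariant rational extensions and potentials related to exceptional polynomials, arXiv:1503.01394.
\bibitem{GRK} K.~G. Geojo, S. Sree Ranjani and A.~K. Kapoor, A study of quasi-exactly solvable models within the quantum Hamilton-Jacobi method, arXiv:quant-ph/0207036.
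\bibitem{NS} Y. Nasuda and N. Sawado, SWKB quantization condition for conditionally exactly solvable systems and the residual corrections, arXiv:2108.12567.
\bibitem{BLL} S. Bank, I. Laine and J.~K. Langley, On the frequency of zeros of solutions of second order linear differential equations, Results Math. {\bf 10} (1986) 8.
\bibitem{Alotaibi} A. Alotaibi, On complex oscillation theory, Results Math. {\bf 47} (2005) 165.
\bibitem{BGM} J. Bougie, A. Gangopadhyaya and J.~V. Mallow, Generation of a complete set of additive shape-invariant potentials from an Euler equation, Phys. Rev. Lett. {\bf 105} (2010) 210402.
\bibitem{GB} Y. Grandati and A. B\'erard, Rational solutions for the Riccati-Schr\"odinger equations associated to translationally shape invariant potentials, Ann. Phys. {\bf 325} (2010) 1235.
\bibitem{Hayman} W.~K. Hayman, {\it Meromorphic Functions}, Clarendon Press, 1964.
\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, Duke Math. J. {\bf 59} (1989) 337.
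\bibitem{DZ} S.~N. Dolya and O.~B. Zaslavskii, General approach to potentials with two known levels, arXiv:quant-ph/0012151.
\bibitem{Veselov} A.~P. Veselov, On Stieltjes relations, Painlev\'e-IV hierarchy and complex monodromy, arXiv:math-ph/0012040.
\bibitem{GGM} D. G\'omez-Ullate, Y. Grandati and R. Milson, Complete classification of rational solutions of $A_{2n}$-Painlev\'e systems, arXiv:2010.00076.
\end{thebibliography}
\end{document}
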